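\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sh}{\Sigma_{\mathfrak{h}}(\beta,L)}

\title{Why does speckle noise square the variance of additive noise?\\
\large A short proof of the minimax de-speckling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malekian, Xing and Maleki determined the minimax rates, in $L_2$ and in
$L_\infty$, for recovering a $\beta$-H\"older function from $n$ samples
corrupted by speckle noise and by additive Gaussian noise of variance
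$\sigma_n^2$. We give a short, self-contained proof of both theorems.

Taking logarithms turns the model into a regression whose link function has
slope of order $(1+\sigma_n^2)^{-1}$. We then cut the unit interval into equal
cells. (i)~Both upper bounds follow by matching the cell averages of the data,
because the intermediate value theorem converts cell averages into point
values. (ii)~Both lower bounds follow from one inequality about guessing one
bit per cell. The proof needs no coding bound, Fano inequality, normal
approximation or local polynomial design matrix. It is valid for every $n$ and
$\sigma_n$, and so it also removes the condition $\sigma_n^4=o(n^{1-\eta})$
from the sup-norm theorem.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Problem Set-up}

In denoising, one observes the values $f(i/n)$ of a smooth function plus
independent $\mathcal N(0,\sigma_n^2)$ errors. The best attainable accuracy is
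classical \citep{Stone,Tsybakov}, and its dependence on the noise level is
traced by \citet{DeVore}. For smoothness $\beta$ and
$n^{-2\beta}\le\sigma_n^2\le n$, the squared $L_2$ error has order
$(\sigma_n^2/n)^{2\beta/(2\beta+1)}$.

Coherent imaging devices, such as radar and ultrasound, also multiply the
signal by a random factor called speckle. \citet{MXM} study the model
\begin{equation}\label{eq:model}
  Y_i=f(i/n)\,\xi_i+\tau_i,\qquad i=1,\dots,n,
\end{equation}
where the variables $\xi_i\sim\mathcal N(0,1)$ and
$\tau_i\sim\mathcal N(0,\sigma_n^2)$ are all independent and $\sigma_n\ge0$ is
known. Fix $\beta,L>0$ and $\h\in(0,1)$, and let $k=\lceil\beta\rceil-1$.
Write $\Sigma(\beta,L)$ for the set of $k$ times differentiable functions on
$[0,1]$ with $|f^{(k)}(x)-f^{(k)}(y)|\le L|x-y|^{\beta-k}$ for all $x,y$. The
signal belongs to
\[
  \Sh=\{f\in\Sigma(\beta,L):\ \h\le f\le1\},
\]
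and the minimax risks are
\[
  R_2=\inf_{\hat\nu}\sup_{f\in\Sh}\E_f\|\hat\nu-f\|_2^2,\qquad
  R_\infty=\inf_{\hat\nu}\sup_{f\in\Sh}\E_f\|\hat\nu-f\|_\infty .
\]
The infima run over all jointly measurable estimators
$\hat\nu(x;Y_1,\dots,Y_n)$.

\begin{theorem}[{\citealp[Theorems 2.1 and 2.2]{MXM}}]\label{thm:MXM}
In the model \eqref{eq:model},
\[
  R_2=\Theta_{\beta,L,\h}\left(\min\left\{1,
  \left(\frac{\max(1,\sigma_n^4)}{n}\right)^{\frac{2\beta}{2\beta+1}}
  \right\}\right).
\]
If $\sigma_n^4=o(n^{1-\eta})$ for some $\eta\in(0,1)$, then also
\[
  R_\infty=\Theta_{\beta,L,\h,\eta}\left(
  \left(\frac{\max(1,\sigma_n^4)\log n}{n}\right)^{\frac{\beta}{2\beta+1}}
  \right).
\]
\end{theorem}

Since $Y_i\sim\mathcal N(0,f^2(i/n)+\sigma_n^2)$, this is a problem of variance
function estimation. For bounded variance functions, the squared-error rate
$n^{-2\beta/(2\beta+1)}$ appears in \citet{BL} and \citet{WBCL}. More recently,
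\citet{Jana} treated a multivariate form of \eqref{eq:model} with bounded
$\sigma_n$, up to logarithmic factors, and \citet{XJM} analyzed related imaging
models. The original proof is the only one we know that gives all of
Theorem~\ref{thm:MXM}. It consists of four separate arguments, which raises two
questions:
\begin{itemize}
\item Is there a simple reason for the power $\sigma_n^4$?
\item Can one elementary construction handle both norms and every noise level?
\end{itemize}
We answer both affirmatively.

\subsection{Notations}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\beta,L,\h$, and
$a\asymp b$ if also $b\lesssim a$. The norm of $L_p[0,1]$ is $\|\cdot\|_p$. For
$z\in\R^m$ we use the normalized norms
\[
  |z|_2=\Big(\frac1m\sum_{j=1}^m z_j^2\Big)^{1/2},\qquad
  |z|_\infty=\max_j|z_j|.
\]

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results and credits the ideas behind them.
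Section~\ref{sec:proofs} contains the whole proof, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:comparison} compares
the proof with the original one and with its natural textbook shortening.

\section{Main contributions}\label{sec:main}

Both rates are functions of an effective sample size $N$, defined by
\begin{equation}\label{eq:N}
  v=1+\sigma_n^2,\qquad N=\max\{1,\,n/v^2\}.
\end{equation}

\begin{theorem}\label{thm:l2}
For all $n\ge1$ and $\sigma_n\ge0$,
\[
  R_2\asymp N^{-\frac{2\beta}{2\beta+1}}.
\]
\end{theorem}

We will see that $\log|Y_i|$ equals $\psi(f(i/n))$ plus noise with a fixed
distribution, where $\psi$ has slope of order $1/v$. On the scale of $f$, this
noise has variance of order $v^2$. That accounts for the three regimes found by
\citet{MXM}:
\begin{enumerate}
\item For large $\sigma_n$, the link flattens and $v^2\asymp\sigma_n^4$. The
variance in the denoising rate is replaced by its square.
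\item For $\sigma_n$ of order one, so is $v$, and the two problems share a rate.
\item For small $\sigma_n$, we still have $v\asymp1$. Reducing the additive
noise further does not improve the rate.
\end{enumerate}

\begin{theorem}\label{thm:linf}
For all $n\ge1$ and $\sigma_n\ge0$,
\[
  R_\infty\asymp\left(\frac{\log(eN)}{N}\right)^{\frac{\beta}{2\beta+1}}.
\]
\end{theorem}

These two statements contain Theorem~\ref{thm:MXM}. Indeed,
$1/N=\min\{1,v^2/n\}$ and
$\max(1,\sigma_n^4)\le v^2\le4\max(1,\sigma_n^4)$. If
$\sigma_n^4=o(n^{1-\eta})$, then $n^\eta/4\le n/v^2\le n$ for large $n$, so
$N=n/v^2$ and $\log(eN)=\Theta_\eta(\log n)$. Theorem~\ref{thm:linf} also covers
the remaining noise levels, where $\log(eN)$ can be much smaller than $\log n$.

\begin{remark}[Origin of the ideas]
The logarithmic transformation is standard for variances \citep{BK} and, under
the name homomorphic filtering, for speckle. Fitting a smooth function to local
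averages of the data, and bounding its error by an interpolation inequality,
goes back to \citet{Nemirovski}; see also \citet{GLM}. Lemma~\ref{lem:stability}
rests on a one-dimensional sampling inequality of the kind studied by
\citet{NWW} and \citet{ALT}. The lower bounds use the affinity inequality of
\citet{LeCam} and the hypercube of \citet{Assouad}. Hypercubes were used for the
sup norm by \citet{Korostelev} and \citet{Donoho}, and our bump family is of the
same form as the $L_2$ family of \citet{MXM}. Our contribution is to combine
these ideas into one short argument. Its main shortcut is to undo the averaging
and the nonlinear link together, by the intermediate value theorem, before any
derivative of $f$ is used. None of the cited results is assumed below.
\end{remark}

\section{Proofs}\label{sec:proofs}

Throughout, $p=2$ refers to Theorem~\ref{thm:l2} and $p=\infty$ to
Theorem~\ref{thm:linf}.

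\subsection{Preliminaries}

\paragraph{The link.}
Let $\psi(u)=\frac12\log(u^2+\sigma_n^2)$. For $u\in[\h,1]$ we have
$u^2v\le u^2+\sigma_n^2\le v$, and therefore
\begin{equation}\label{eq:slope}
  \frac{\h}{v}\le\psi'(u)=\frac{u}{u^2+\sigma_n^2}\le\frac1{\h v}.
\end{equation}
The left inequality will give the upper bounds, and the right one the lower
bounds.

By \eqref{eq:model}, $Y_i=e^{\psi(f(i/n))}\zeta_i$ with independent standard
normal $\zeta_i$. With $\mu=\E\log|\zeta_1|$, this gives
\begin{equation}\label{eq:log}
  X_i:=\log|Y_i|-\mu=\psi(f(i/n))+\varepsilon_i,\qquad
  \varepsilon_i=\log|\zeta_i|-\mu .
\end{equation}
The $\varepsilon_i$ are i.i.d.\ and centered. The absolute constant
$K=\E[\varepsilon_1^2e^{|\varepsilon_1|/2}]$ is finite because
$\E|\zeta_1|^{\pm3/4}<\infty$. Since $e^z\le1+z+z^2e^{|z|}$,
\begin{equation}\label{eq:noise}
  \E\varepsilon_i^2\le K,\qquad
  \E e^{t\varepsilon_i}\le e^{Kt^2}\quad\text{for }|t|\le\tfrac12 .
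\end{equation}

\paragraph{The cells.}
Put $\ell(m)=1$ if $p=2$ and $\ell(m)=\log(em)$ if $p=\infty$. Let $m$ be the
least positive integer with $m^{2\beta+1}\ell(m)\ge N$, and write
$\ell=\ell(m)$. As $1\le N\le n$, minimality gives $m\le n$ and
\begin{equation}\label{eq:balance}
  N\le m^{2\beta+1}\ell\le2^{2\beta+2}N .
\end{equation}
Since $1\le\ell\le m$, taking logarithms shows that $\log(em)\asymp\log(eN)$.
The two theorems therefore assert that
\[
  R_2\asymp m^{-2\beta}\quad(p=2),\qquad
  R_\infty\asymp m^{-\beta}\quad(p=\infty).
\]
Cut $[0,1]$ into the cells $I_j=(\frac{j-1}m,\frac jm]$, $1\le j\le m$, adding
the point $0$ to $I_1$. The number $n_j$ of design points in $I_j$ is
$\lfloor n/m\rfloor$ or $\lceil n/m\rceil$, so
\begin{equation}\label{eq:count}
  \frac n{2m}\le n_j\le\frac{2n}m .
\end{equation}
For $f\in\Sh$, define the vector $A(f)\in\R^m$ of cell averages by
\[
  A_j(f)=\frac1{n_j}\sum_{i:\,i/n\in I_j}\psi(f(i/n)).
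\]

\subsection{Auxiliary lemmas}

We need two deterministic facts. The first says that the cell averages determine
the signal up to an error of order $m^{-\beta}$.

\begin{lemma}\label{lem:stability}
If $m\ge2k+1$, then for all $f,g\in\Sh$,
\[
  \|g-f\|_p\lesssim m^{-\beta}+v\,|A(g)-A(f)|_p .
\]
\end{lemma}

\begin{proof}
Let $u=g-f\in\Sigma(\beta,2L)$. The number $A_j(g)-A_j(f)$ is an average of
values of the continuous function $\psi\circ g-\psi\circ f$ on $I_j$. It is
therefore the value of that function at some point $t_j\in I_j$. By
\eqref{eq:slope},
\begin{equation}\label{eq:nodes}
  |u(t_j)|\le\frac v\h\,|A_j(g)-A_j(f)| .
\end{equation}

Fix $x\in I_r$. Choose $2k+1$ consecutive cells that include $I_r$, and let $J$
index the first, third, \dots, last of them. The $k+1$ points $t_j$, $j\in J$,
are at least $1/m$ apart and lie within $(2k+1)/m$ of $x$. Let $T$ be the Taylor
polynomial of $u$ of degree $k$ at $x$, so that
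$|T(t)-u(t)|\le2L|t-x|^\beta$. Lagrange's interpolation formula gives
\[
  u(x)=T(x)=\sum_{j\in J}T(t_j)\prod_{s\in J\setminus\{j\}}
  \frac{x-t_s}{t_j-t_s},
\]
and each product is at most $(2k+1)^k$ in absolute value. Hence
\[
  |u(x)|\lesssim m^{-\beta}+\sum_{j:\,|j-r|\le2k}|u(t_j)|
  \qquad(x\in I_r).
\]
Grouped by the offset $j-r$, the sum consists of $4k+1$ step functions of $x$.
Each has $L_p$ norm at most $|(u(t_1),\dots,u(t_m))|_p$, and \eqref{eq:nodes}
finishes the proof.
\end{proof}

The second fact says that the class has room for one bit in each cell. Fix a
nonzero $C^\infty$ function $\phi:\R\to[0,1]$ that vanishes outside $(0,1)$. Let
$B$ be an upper bound for $|\phi^{(k)}|$ and $|\phi^{(k+1)}|$, and put
$c=\min\{\h,\,1-\h,\,L/(2B)\}$. For $\omega\in\{0,1\}^m$, define
\[
  f_\omega(x)=1-cm^{-\beta}F_\omega(mx),\qquad
  F_\omega(t)=\sum_{j=1}^m\omega_j\,\phi(t-j+1).
\]

\begin{lemma}\label{lem:bumps}
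Every $f_\omega$ belongs to $\Sh$.
\end{lemma}

\begin{proof}
The bumps do not overlap, so $\h\le1-c\le f_\omega\le1$, and $B$ bounds
$|F_\omega^{(k)}|$ and $|F_\omega^{(k+1)}|$. As $0<\beta-k\le1$,
\[
  |F_\omega^{(k)}(s)-F_\omega^{(k)}(t)|\le2B\min\{1,|s-t|\}
  \le2B|s-t|^{\beta-k}.
\]
Rescaling gives
$|f_\omega^{(k)}(x)-f_\omega^{(k)}(y)|\le2Bc|x-y|^{\beta-k}\le L|x-y|^{\beta-k}$.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:l2}}\label{sec:lower}

Until the last step, $p$ may be $2$ or $\infty$. Draw $\omega$ uniformly from
$\{0,1\}^m$, and generate the data from $f_\omega$. By Lemma~\ref{lem:bumps},
the maximal risk of an estimator is at least its average risk in this
experiment. The next lemma, proved in Section~\ref{sec:guess}, limits how well
the bits can be guessed.

\begin{lemma}\label{lem:guess}
For every estimator $\hat\omega\in\{0,1\}^m$ and every
$S\subseteq\{1,\dots,m\}$,
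\[
  \P(\hat\omega_j=\omega_j\text{ for all }j\in S)
  \le\big(1-\tfrac14e^{-\ell}\big)^{|S|}.
\]
\end{lemma}

On $I_j$, the signal is one of two functions, selected by $\omega_j$. In the
norm $(m\int_{I_j}u^2)^{1/2}$, these two functions are $2\delta$ apart, where
\[
  \delta=\tfrac12c\,\|\phi\|_2\,m^{-\beta}\asymp m^{-\beta}.
\]
Given an estimator $\hat\nu$, let $\hat\omega_j$ select the one nearer to
$\hat\nu$, with $\hat\omega_j=0$ in case of a tie. By the triangle inequality,
\begin{equation}\label{eq:wrong}
  m\int_{I_j}(\hat\nu-f_\omega)^2\ge\delta^2
  \qquad\text{whenever }\hat\omega_j\ne\omega_j .
\end{equation}
Now take $p=2$, so that $\ell=1$. Lemma~\ref{lem:guess} with $S=\{j\}$ yields
\[
  \E\|\hat\nu-f_\omega\|_2^2
  \ge\frac{\delta^2}m\sum_{j=1}^m\P(\hat\omega_j\ne\omega_j)
  \ge\frac{\delta^2}{4e}.
\]
Thus $R_2\gtrsim m^{-2\beta}$. \qed

\subsubsection{Proof of Lemma~\ref{lem:guess}}\label{sec:guess}

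Let $q_{j,b}$ be the joint density of the observations in $I_j$ when
$\omega_j=b$, and let $\alpha_j=\frac12\int\min(q_{j,0},q_{j,1})$. Different
cells, together with their bits, are independent. The probability in the lemma
therefore equals
\[
  \int\prod_{j\in S}\frac{q_{j,\hat\omega_j(y)}}2
      \prod_{j\notin S}\frac{q_{j,0}+q_{j,1}}2\,dy
  \ \le\ \prod_{j\in S}\frac12\int\max(q_{j,0},q_{j,1})
  \ =\ \prod_{j\in S}(1-\alpha_j),
\]
where the $j$th factor is evaluated at the coordinates of $y$ in cell $j$. It
remains to show that $4\alpha_j\ge e^{-\ell}$.

If $\varphi_s$ denotes the centered normal density with standard deviation
$e^s$, a Gaussian integral gives
\[
  \Big(\int\sqrt{\varphi_s\varphi_t}\Big)^2
  =\frac{2e^{s+t}}{e^{2s}+e^{2t}}=\frac1{\cosh(s-t)}\ge e^{-(s-t)^2/2}.
\]
By \eqref{eq:slope}, flipping $\omega_j$ changes each log standard deviation
$\psi(f_\omega(i/n))$ by at most $cm^{-\beta}/(\h v)\le m^{-\beta}/v$. The
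Cauchy--Schwarz inequality now gives
\[
  4\alpha_j\ge\int\min(q_{j,0},q_{j,1})\int\max(q_{j,0},q_{j,1})
  \ge\Big(\int\sqrt{q_{j,0}\,q_{j,1}}\Big)^2
  \ge\exp\Big(-\frac{n_j}{2v^2m^{2\beta}}\Big).
\]
Finally, $n_j/(2v^2m^{2\beta})\le N/m^{2\beta+1}\le\ell$ by \eqref{eq:count}
and \eqref{eq:balance}. \qed

\subsection{Proof of the upper bound of Theorem~\ref{thm:l2}}\label{sec:upper}

Again $p$ may be $2$ or $\infty$ until the last step. If $m\le2k+1$, the
constant estimator $1$ has error at most $1\lesssim m^{-\beta}$, and we are
done. So assume $m>2k+1$. Then $m>1$, which forces $N>1$ and hence $N=n/v^2$.

Let $\bar X_j$ and $Z_j$ be the averages of $X_i$ and of $\varepsilon_i$ over
the design points in $I_j$. By \eqref{eq:log},
\[
  \bar X=A(f)+Z .
\]
We estimate $f$ by a member of the class whose cell averages fit $\bar X$. The
set $A(\Sh)$ is bounded in $\R^m$, so there is a finite list
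$\mathcal G\subset\Sh$ such that every $A(f)$ is within $m^{-\beta}/v$ of
$A(\mathcal G)$ in the norm $|\cdot|_p$. Let $\hat f$ be the first minimizer of
$|\bar X-A(g)|_p$ over $g\in\mathcal G$. The list only ensures that $\hat f$
exists and is measurable, and its length plays no role. By construction,
\[
  |A(\hat f)-A(f)|_p\le|A(\hat f)-\bar X|_p+|Z|_p
  \le m^{-\beta}/v+2|Z|_p ,
\]
and Lemma~\ref{lem:stability} gives
\begin{equation}\label{eq:error}
  \|\hat f-f\|_p\lesssim m^{-\beta}+v\,|Z|_p .
\end{equation}
Now take $p=2$. By \eqref{eq:noise} and \eqref{eq:count},
$\E Z_j^2\le K/n_j\le2Km/n$. Hence \eqref{eq:balance} gives
\[
  v^2\,\E|Z|_2^2\le2Km/N\lesssim m^{-2\beta},
\]
and $R_2\lesssim m^{-2\beta}$ follows from \eqref{eq:error}. \qed

\subsection{Proof of the lower bound of Theorem~\ref{thm:linf}}

Take $p=\infty$ in Section~\ref{sec:lower}, so that $e^{-\ell}=1/(em)$. By
\eqref{eq:wrong}, a single wrong bit forces
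$\|\hat\nu-f_\omega\|_\infty\ge\delta$. Lemma~\ref{lem:guess} with
$S=\{1,\dots,m\}$ yields
\[
  \E\|\hat\nu-f_\omega\|_\infty
  \ge\delta\Big[1-\Big(1-\frac1{4em}\Big)^m\Big]
  \ge\big(1-e^{-1/(4e)}\big)\,\delta .
\]
Thus $R_\infty\gtrsim m^{-\beta}$. \qed

\subsection{Proof of the upper bound of Theorem~\ref{thm:linf}}

Take $p=\infty$ in Section~\ref{sec:upper}. By \eqref{eq:error}, it is enough to
show that $v\,\E|Z|_\infty\lesssim m^{-\beta}$ when $N=n/v^2$. Put
$\lambda=n/(4vm^{\beta+1})$. By \eqref{eq:count},
$\lambda/n_j\le1/(2vm^\beta)\le\frac12$, so \eqref{eq:noise} gives
\[
  \E e^{\pm\lambda Z_j}\le e^{K\lambda^2/n_j}\le e^{K\lambda/(2vm^\beta)}.
\]
By Jensen's inequality,
\[
  e^{\lambda\E|Z|_\infty}
  \le\sum_{j=1}^m\E\big(e^{\lambda Z_j}+e^{-\lambda Z_j}\big)
  \le2m\,e^{K\lambda/(2vm^\beta)}.
\]
Taking logarithms and using \eqref{eq:balance}, we obtain
\[
  v\,\E|Z|_\infty
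  \le\Big(\frac{4m^{2\beta+1}\log(2m)}N+\frac K2\Big)m^{-\beta}
  \lesssim m^{-\beta}.
\]
Thus $R_\infty\lesssim m^{-\beta}$. \qed

\section{Conclusion}\label{sec:conclusion}

The additive noise affects the de-speckling rates only through the slope of the
link $\psi$, which reduces the sample size from $n$ to
$n/(1+\sigma_n^2)^2$. One estimator construction and one family of alternatives
then give both theorems of \citet{MXM}, for every sample size and noise level.
The two norms differ only in the last step: $L_2$ measures the average cell and
$L_\infty$ the worst one.

\appendix
\section{Comparison with Earlier Proofs}\label{app:comparison}

The lower bounds of \citet{MXM} can already be shortened by computing a
Kullback--Leibler divergence and following Chapter~2 of \citet{Tsybakov}, while
keeping the local polynomial estimator for the upper bounds. The table lists
what the original proof, this textbook route and the present proof require.

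\begin{center}
\small
\begin{tabular}{@{}p{0.15\textwidth}p{0.29\textwidth}p{0.23\textwidth}p{0.22\textwidth}@{}}
\toprule
Step & Original proof & Textbook route & This paper\\
\midrule
$L_2$ lower bound
& Gilbert--Varshamov code, multiple testing theorem, Laurent--Massart and
  Berry--Esseen inequalities
& Divergence bound, with Assouad's lemma or a code and Fano's inequality
& Lemma~\ref{lem:guess}, $|S|=1$\\ \addlinespace
$L_\infty$ lower bound
& A second family and a second likelihood analysis
& A second family and Fano's inequality
& Lemma~\ref{lem:guess}, $|S|=m$\\ \addlinespace
Nonlinearity
& Bounds on all derivatives of $f$, then H\"older regularity of $f^2$
& As in the original
& Intermediate value theorem\\ \addlinespace
Use of smoothness
& Local polynomial weights, with a uniformly invertible design matrix
& As in the original
& Lagrange's formula\\ \addlinespace
Supremum of the noise
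& Grid of $n^2$ points, Bernstein's inequality, tail integration
& Fine grid and a maximal inequality
& Jensen's inequality for $m$ averages\\
\bottomrule
\end{tabular}
\end{center}

The estimator of Section~\ref{sec:upper} is chosen for ease of analysis, and we
make no claim about its running time. The local polynomial estimator of
\citet{MXM} has the advantage of a closed form.

\end{document}
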